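\documentclass[10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Lat}{\mathrm{DLatt}_{lb}}
\newcommand{\Latf}{\mathrm{DLatt}_{lb}^{fin}}
\newcommand{\PrL}{\mathrm{Pr}^L}
\newcommand{\Prd}{\mathrm{Pr}^L_{dual}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\pts}{\mathrm{pts}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Ko}{\mathcal{K}^o}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bZ}{\mathbb{Z}}
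\newcommand{\zero}{\mathbf{0}}
\newcommand{\two}{\mathbf{2}}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Algebraic $K$-theory of coherent spaces by cutting lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lehner's formula for the value of a finitary localizing invariant on the category of sheaves on a locally coherent space. Sheaves and valuations both split when a distributive lattice is cut at one of its elements, and a single induction computes every functor with this property on finite lattices. The comparison with the constructible topology follows as an application.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Efimov \cite{Efi24} showed that a localizing invariant $F$, such as algebraic $K$-theory, extends to an invariant $F^{cont}$ of dualizable $\infty$-categories. One can therefore ask for the $K$-theory of the category of all sheaves on a suitable space. For locally compact Hausdorff spaces the answer is compactly supported cohomology, see \cite{Efi24} and \cite{KNP24}. Lehner \cite{Leh25} found the answer for a second class of spaces, which contains the spectra of commutative rings.

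\begin{definition}
A sober space $X$ is \emph{locally coherent} if its compact open subsets form a basis $\Ko(X)$ that is closed under binary intersections. It is \emph{coherent} if it is also compact.
\end{definition}

Throughout, \emph{lattice} means a distributive lattice with a least element $0$, such as $\Ko(X)$. Homomorphisms preserve $0$, $\vee$ and $\wedge$, but need not preserve a greatest element. Sublattices contain $0$. We write $\Lat$ for the resulting category, $\zero$ for the one-element lattice and $\two$ for $\{0 < 1\}$.

\begin{definition}
A \emph{valuation} on a lattice $D$ is a function $\mu$ from $D$ to an abelian group with $\mu(0) = 0$ and $\mu(U) + \mu(V) = \mu(U \vee V) + \mu(U \wedge V)$. The target $M(D)$ of the universal valuation $U \mapsto [U]$ is the \emph{module of motives} of $D$.
\end{definition}

The group $M(D)$ has a functorial Moore spectrum $\cM(D)$, which we construct in Section \ref{secspectrum}. Our aim is a short proof of the main theorem of \cite{Leh25}.

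\begin{theorem}[Lehner, see Theorem \ref{main}] \label{mainintro}
Let $X$ be locally coherent, $\cC$ a dualizable stable $\infty$-category, and $F$ a finitary localizing invariant with values in a presentable stable $\infty$-category. There is a natural equivalence
$$F^{cont}(\Sh(X,\cC)) \simeq \cM(\Ko(X)) \otimes F^{cont}(\cC).$$
The group $M(\Ko(X))$ is free, and a basis identifies this object with a direct sum of copies of $F^{cont}(\cC)$. For spectrum-valued $F$, its $n$-th homotopy group is $M(\Ko(X)) \otimes_\bZ \pi_n F^{cont}(\cC)$.
\end{theorem}

\subsection{Motivation}

An element $U$ cuts a lattice $D$ into the two lattices $D_{\leq U}$ and $D_{\geq U}$, and there is a homomorphism
$$D \longrightarrow D_{\leq U} \times D_{\geq U}, \qquad V \mapsto (V \wedge U, V \vee U).$$
It splits $M(D)$ into two summands, because the defining relation can be read as
$$[V] = [V \wedge U] + \big([V \vee U] - [U]\big).$$
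It also splits the localizing invariants of sheaves, because it describes an open subspace and its closed complement. Repeated cutting breaks a finite lattice into copies of $\two$. We say that a functor on $\Lat$ is a \emph{scissors functor} if it vanishes on $\zero$, splits along every cut, and is the colimit of its values on finite sublattices. Theorem \ref{mainintro} is then a case of the following statement, which involves neither sheaves nor $K$-theory.

\begin{theorem}[See Theorem \ref{recognition}]
Every scissors functor $G$ with values in a presentable stable $\infty$-category is naturally equivalent to $\cM(-) \otimes G(\two)$.
\end{theorem}

\subsection{Earlier work}

We know of two earlier routes to Theorem \ref{mainintro}. The proof in \cite{Leh25} passes from locally coherent to coherent spaces, and from these to profinite spaces. It compares with ours as follows.
\begin{itemize}
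\item For finite lattices it uses Birkhoff's theorem, hypercompleteness of finite spaces and poset-indexed semi-orthogonal decompositions, and it computes $M$ by a separate argument. The induction in Proposition \ref{induction} replaces all of these.
\item It obtains compatibility with filtered colimits from limits of $\infty$-topoi, and then removes the top element using filtered colimits of exact sequences. We only need that each sheaf condition on a lattice mentions finitely many elements (Lemma \ref{continuity}).
\item It shows that both sides of the formula are invariant under Booleanization, and it constructs the functor $\cM$ through the Lawvere theory of Boolean algebras. Our proof does not involve Boolean algebras. The functor $\cM$ is a Kan extension, and the comparison map comes from the unit of an adjunction, so it is natural by construction.
\end{itemize}
The second route is Lehner's more general formula for stably locally compact spaces \cite{Leh26}. It proceeds by proving descent for perfect embeddings and identifying a sheaf on the patch space. The target of $F$ is assumed dualizable there, and other targets are reached through Efimov's theorem that the category of localizing motives is dualizable. None of this is needed here.

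Several of our ingredients are due to others. The reduction to finite lattices is from \cite{Leh25}. Recognizing a functor from its formal properties and its value on a point is the method of Clausen for compact Hausdorff spaces \cite[Theorem 3.6.11]{KNP24}, and of \cite{Leh26}. The open-closed sequence of sheaves is standard. It is used in \cite{Leh25} to remove the top element, and related splittings for constructible sheaves are due to Bai and Haine \cite{BH25}. The facts we prove about $M(D)$ are classical, see Rota \cite{Rot73}. Its freeness is N\"obeling's theorem \cite{Nob68}, for which we reproduce the argument of Bergman \cite{Ber72}. Our contribution is the observation that cutting alone gives the natural formula, once homomorphisms are not required to preserve top elements. No result of \cite{Leh25} or \cite{Leh26} is used in the proofs.

\section{Scissors functors on distributive lattices}

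For $U \in D$, the subposets $D_{\leq U}$ and $D_{\geq U}$ are lattices with least elements $0$ and $U$. We write $j : D_{\leq U} \to D$ for the inclusion. By distributivity, the maps
$$r = - \wedge U : D \to D_{\leq U} \qquad \text{and} \qquad c = - \vee U : D \to D_{\geq U}$$
are homomorphisms. They satisfy $rj = \mathrm{id}$ and $cj = 0$. Distributivity also implies that finitely generated lattices are finite, so that $D$ is the directed union of its finite sublattices.

In this section $\cE$ is a pointed $\infty$-category with finite limits and filtered colimits. We will take it to be either presentable and stable, or the category of abelian groups.

\begin{definition}
A functor $G : \Lat \to \cE$ with $G(\zero) = 0$ is a \emph{scissors functor} if the following hold for every lattice $D$.
\begin{enumerate}
\item \emph{Cutting:} For each $U \in D$, the map $(G(r), G(c)) : G(D) \to G(D_{\leq U}) \times G(D_{\geq U})$ is an equivalence.
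\item \emph{Continuity:} The map $\colim_E G(E) \to G(D)$ is an equivalence, where $E$ runs over the finite sublattices of $D$.
\end{enumerate}
\end{definition}

\subsection{Finite lattices}

Let $\Latf \subset \Lat$ be the full subcategory of finite lattices. A \emph{point} of a finite lattice $E$ is a non-zero homomorphism $E \to \two$. We write $\pts(E)$ for the set of points.

Evaluation at $\two$ is a functor $\Fun(\Latf, \cE) \to \cE$. By the formula for right Kan extensions, it has the right adjoint $A \mapsto A^{\Hom(-,\two)}$. We discard the factor indexed by the zero homomorphism by taking the fiber along $E \to \zero$. This makes
\begin{equation} \label{power}
A^{\pts(E)} = \mathrm{fib}\big( A^{\Hom(E,\two)} \to A^{\Hom(\zero,\two)} \big)
\end{equation}
a functor of $A \in \cE$ and $E \in \Latf$. If $G(\zero) = 0$, then $G(E)$ is the fiber of $G(E) \to G(\zero)$. Hence the unit of the adjunction induces a map
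$$\theta_E : G(E) \longrightarrow G(\two)^{\pts(E)},$$
natural in $E$ and $G$. Its component at a point $p$ is $G(p)$.

\begin{proposition} \label{induction}
If $G$ is a scissors functor, then $\theta_E$ is an equivalence for every finite lattice $E$.
\end{proposition}

\begin{proof}
We induct on the cardinality of $E$. The lattice $\zero$ has no points and the only point of $\two$ is the identity, so the claim holds for these two. In any other $E$, choose an element $U$ that is neither least nor greatest. Then $E_{\leq U}$ and $E_{\geq U}$ are smaller than $E$.

A point $p$ of $E$ factors through the surjection $r$ iff $p(U) = 1$, in which case $p(V) = p(V \wedge U)$. It factors through the surjection $c$ iff $p(U) = 0$, in which case $p(V) = p(V \vee U)$. Thus $\pts(E) = \pts(E_{\leq U}) \sqcup \pts(E_{\geq U})$, and $\theta_E$ is the composite
$$G(E) \longrightarrow G(E_{\leq U}) \times G(E_{\geq U}) \xrightarrow{\ \theta \times \theta\ } G(\two)^{\pts(E_{\leq U})} \times G(\two)^{\pts(E_{\geq U})}.$$
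The first map is an equivalence by cutting, and the second by induction.
\end{proof}

\subsection{Valuations}

\begin{lemma} \label{Mscissors}
The functor $M : \Lat \to \mathrm{Ab}$ is a scissors functor with $M(\two) = \bZ$. Hence $M(E) \cong \bZ^{\pts(E)}$, naturally in the finite lattice $E$.
\end{lemma}

\begin{proof}
Continuity and the values on $\zero$ and $\two$ can be read off from the presentation by generators and relations. For cutting, the valuations $V \mapsto [V]$ on $D_{\leq U}$ and $W \mapsto [W] - [U]$ on $D_{\geq U}$ define a map
$$M(D_{\leq U}) \oplus M(D_{\geq U}) \to M(D).$$
It is left inverse to $(M(r), M(c))$ because $[V \wedge U] + [V \vee U] - [U] = [V]$. It is right inverse because $(M(r), M(c))$ sends $[V]$ to $([V], 0)$ for $V \leq U$, and $[W] - [U]$ to $(0, [W])$ for $W \geq U$. The last claim is Proposition \ref{induction}.
\end{proof}

\begin{lemma} \label{indicator}
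Let $D$ be a sublattice of the power set of a set $X$. The map $M(D) \to \bZ^X$ that sends $[U]$ to the indicator function $1_U$ is injective.
\end{lemma}

\begin{proof}
By continuity we may assume that $D$ is finite. By Lemma \ref{Mscissors} it then suffices to show that each point $p$ has the form $U \mapsto 1_U(x)$ for some $x \in X$. Let $V$ be the intersection of the sets on which $p$ is $1$, and $W$ the union of those on which $p$ is $0$. Then $p(V) = 1$ and $p(W) = 0$, so $V \not\subset W$. Any $x \in V \setminus W$ will do.
\end{proof}

The next result is needed only to write $\cM(D)$ as a sum of spheres. Rings and subrings are unital.

\begin{theorem}[N\"obeling \cite{Nob68}, Bergman \cite{Ber72}, see also \cite{Hil73}] \label{bergman}
A torsion-free commutative ring $R$ that is generated by idempotents is free as an abelian group.
\end{theorem}

\begin{proof}
We first show that $R/R'$ is torsion-free for every subring $R'$ generated by idempotents. A relation $nx \in R'$ involves finitely many idempotents, so we may assume that both rings are generated by finitely many. If $e_1, \dots, e_m$ generate $R$, then the non-zero products $f_1 \cdots f_m$ with $f_i \in \{e_i, 1 - e_i\}$ are orthogonal idempotents that span $R$. Hence $R \cong \bZ^k$ as a ring. For the same reason, $R'$ consists of the functions that are constant on the blocks of some partition of $\{1, \dots, k\}$. The claim follows.

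Now let $R$ be generated by idempotents $(e_\alpha)_{\alpha < \lambda}$. We induct on the ordinal $\lambda$, for all rings at once. Let $R_\alpha$ be the subring generated by the $e_\beta$ with $\beta < \alpha$. For $\alpha < \lambda$ we have $R_{\alpha+1} = R_\alpha + R_\alpha e_\alpha$, so the $R_\alpha$-module $R_{\alpha+1}/R_\alpha$ is cyclic, and thus isomorphic to a quotient ring of $R_\alpha$. This ring is torsion-free by the first paragraph, and it is generated by idempotents indexed by $\alpha$. By induction it is a free abelian group. Since $R_0$ is $\bZ$ or $0$, and the chain $(R_\alpha)$ is continuous at limit ordinals, the group $R \cong R_0 \oplus \bigoplus_{\alpha < \lambda} R_{\alpha+1}/R_\alpha$ is free.
\end{proof}

\begin{corollary} \label{free}
If $D$ is a sublattice of the power set of a set $X$, then $M(D)$ is free.
\end{corollary}

\begin{proof}
By Lemma \ref{indicator}, it is a subgroup of the subring of $\bZ^X$ generated by the idempotents $1_U$. This ring is free as an abelian group by Theorem \ref{bergman}.
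\end{proof}

\section{Dualizable $\infty$-categories of sheaves}

A presentable stable $\infty$-category is \emph{dualizable} if it is a retract in $\PrL$ of a compactly generated stable one. The morphisms of $\Prd$ are the left adjoints whose right adjoints preserve colimits. An \emph{exact sequence} is a cofiber sequence in $\Prd$ whose first functor is fully faithful. We take three general facts from the literature.

\begin{enumerate}
\item[(A)] The $\infty$-category $\Prd$ has colimits, and $\Prd \to \PrL$ preserves them \cite[Proposition 1.65]{Efi24}. So a cocone in $\Prd$ is a colimit iff its right adjoints form a limit cone of $\infty$-categories \cite[Theorem 5.5.3.18]{Lur09}.
\item[(B)] Let $\cE$ be presentable and stable, and $F : \mathrm{Cat}^{perf} \to \cE$ a finitary localizing invariant. Its extension $F^{cont} : \Prd \to \cE$ preserves $0$ and filtered colimits, and sends exact sequences to fiber sequences \cite[Theorem 4.10]{Efi24}.
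\item[(C)] A presheaf on a topological space with values in a presentable $\infty$-category is a sheaf iff it sends $\emptyset$ to the terminal object, binary unions to pullbacks as in \eqref{mv} below, and directed unions to limits. See for example \cite[Theorem 3.19]{Aok23}.
\end{enumerate}

Fix a dualizable stable $\infty$-category $\cC$. For a space $X$, we write $\Sh(X,\cC) \simeq \Sh(X) \otimes \cC$ for the $\infty$-category of $\cC$-valued sheaves.

\begin{definition}
For a lattice $D$, let $\Sh(D,\cC) \subset \Fun(D^{op}, \cC)$ be the full subcategory of those $f$ for which $f(0) = 0$ and all squares
\begin{equation} \label{mv}
\begin{tikzcd}
f(U \vee V) \arrow[r] \arrow[d] & f(U) \arrow[d] \\
f(V) \arrow[r] & f(U \wedge V)
\end{tikzcd}
\end{equation}
are pullbacks.
\end{definition}

The following comparison is well known. For coherent spaces see \cite[Theorem 7.3.5.2]{Lur09}.

\begin{lemma} \label{basis}
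If $X$ is locally coherent and $D = \Ko(X)$, then restriction is an equivalence $\Sh(X,\cC) \simeq \Sh(D,\cC)$.
\end{lemma}

\begin{proof}
For $W \subset X$ open, let $D_W$ be the directed poset of compact open subsets of $W$. Right Kan extension embeds presheaves on $D$ fully faithfully into presheaves on $X$, by the formula $\bar f(W) = \lim_{U \in D_W} f(U)$. By (C), a sheaf on $X$ restricts to an object of $\Sh(D,\cC)$ and is the extension of this restriction.

Conversely, let $f \in \Sh(D,\cC)$. We check (C) for $\bar f$. Clearly $\bar f(\emptyset) = 0$. If $W$ is a directed union of opens $W_i$, then $D_W$ is the directed union of the $D_{W_i}$ by compactness, so $\bar f(W) \simeq \lim_i \bar f(W_i)$. Finally, let $(U,V)$ run over $D_W \times D_{W'}$. The sets $U \cup V$, $U$, $V$ and $U \cap V$ form directed covers of $W \cup W'$, $W$, $W'$ and $W \cap W'$, so they are cofinal among the compact open subsets of these. Hence the square for $\bar f$ and $(W,W')$ is a limit of the pullback squares \eqref{mv}.
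\end{proof}

Since $\cC$ is stable, $\Sh(D,\cC)$ is the kernel of the functor $\Fun(D^{op},\cC) \to \prod \cC$ that records $f(0)$ and the total fibers of the squares \eqref{mv}. This functor preserves limits and colimits. So $\Sh(D,\cC)$ is presentable, stable, and closed under limits and colimits. The inclusion and its left adjoint exhibit it as a retract in $\PrL$ of $\Fun(D^{op},\cC)$. As $\Fun(D^{op},-)$ preserves retracts and compact generation, $\Sh(D,\cC)$ is dualizable.

Precomposition with a homomorphism $\varphi : D \to D'$ gives a functor $\varphi_* : \Sh(D',\cC) \to \Sh(D,\cC)$. It preserves limits and colimits, as these are pointwise. Passing to left adjoints $\varphi^*$, we obtain a functor
$$\Sh(-,\cC) : \Lat \longrightarrow \Prd$$
with $\Sh(\zero,\cC) = 0$ and $\Sh(\two,\cC) \simeq \cC$. It is also functorial in $\cC \in \Prd$, through the left adjoints of postcomposition with right adjoints. If $\varphi = g^{-1}$ for a continuous map $g$, then Lemma \ref{basis} identifies $\varphi_*$ with $g_*$, and hence $\varphi^*$ with $g^*$.

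\begin{lemma} \label{continuity}
In $\Prd$ we have $\Sh(D,\cC) \simeq \colim_E \Sh(E,\cC)$, where $E$ runs over the finite sublattices of $D$.
\end{lemma}

\begin{proof}
Since $D$ is the directed union of the $E$, we have $\Fun(D^{op},\cC) \simeq \lim_E \Fun(E^{op},\cC)$. Each condition defining $\Sh(D,\cC)$ takes place in a finite sublattice. Hence $\Sh(D,\cC) \simeq \lim_E \Sh(E,\cC)$, and (A) applies.
\end{proof}

\begin{lemma} \label{exact}
For every $U \in D$, the sequence
$$\Sh(D_{\leq U},\cC) \xrightarrow{\ j^*\ } \Sh(D,\cC) \xrightarrow{\ c^*\ } \Sh(D_{\geq U},\cC)$$
is exact.
\end{lemma}

Geometrically, $j^*$ is extension by zero from $U$, and $c^*$ is restriction to the complement of $U$.

\begin{proof}
The adjunction of posets $j \dashv r$ induces an adjunction $j_* \dashv r_*$, whose unit is given by the restriction maps $f(V) \to f(V \wedge U)$. Its counit is the identity $j_* r_* = \mathrm{id}$, so $r_*$ is fully faithful. Therefore so is the other end $j^*$ of the adjoint triple $j^* \dashv j_* \dashv r_*$.

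By (A), it remains to show that $c_*$ is an equivalence onto the kernel of $j_*$, which consists of the sheaves vanishing on $D_{\leq U}$. It lands in this kernel because $cj = 0$. An inverse is given by restriction to $D_{\geq U}$. Indeed, $c_* g$ restricts to $g$. If $f$ vanishes on $D_{\leq U}$, then its restriction is a sheaf on $D_{\geq U}$, and the natural map $f(V \vee U) \to f(V)$ is an equivalence because the right column of \eqref{mv} is zero.
\end{proof}

\section{The spectrum of motives} \label{secspectrum}

The finite sublattices of $D$ are cofinal among all finite lattices mapping to $D$, because their inclusion has a left adjoint, given by taking images. Left Kan extension along $\Latf \subset \Lat$ is therefore computed by the colimit over finite sublattices. In particular, continuity says that a functor is left Kan extended from $\Latf$.

\begin{definition}
The \emph{spectrum of motives} $\cM : \Lat \to \Sp$ is the left Kan extension of the functor $E \mapsto \bS^{\pts(E)}$ of \eqref{power}. Thus
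$$\cM(D) = \colim_{E \subset D \text{ finite}} \bS^{\pts(E)}.$$
\end{definition}

\begin{lemma} \label{moore}
There is a natural isomorphism $\pi_0 \cM(D) \cong M(D)$, and for every spectrum $A$ the product map
$$M(D) \otimes_\bZ \pi_n A \longrightarrow \pi_n(\cM(D) \otimes A)$$
is an isomorphism. In particular, $\cM(D)$ is a Moore spectrum for $M(D)$, and a basis $B$ of $M(D)$ gives an equivalence $\bigoplus_B \bS \simeq \cM(D)$.
\end{lemma}

\begin{proof}
By Lemma \ref{Mscissors} we have $\pi_0 \cM(D) = \colim_E \bZ^{\pts(E)} \cong M(D)$. The product map $\pi_0 Y \otimes_\bZ \pi_n A \to \pi_n(Y \otimes A)$ is an isomorphism if $Y$ is a finite sum of copies of $\bS$, and hence also if $Y$ is a filtered colimit of such sums. Taking $A = H\bZ$ shows that the connective spectrum $\cM(D)$ is a Moore spectrum. Taking $A = \bS$ shows that the map $\bigoplus_B \bS \to \cM(D)$ determined by a basis is an isomorphism on homotopy groups.
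\end{proof}

\begin{theorem} \label{recognition}
Let $\cE$ be a presentable stable $\infty$-category and $G : \Lat \to \cE$ a scissors functor. There is an equivalence
$$G(D) \simeq \cM(D) \otimes G(\two),$$
natural in $D$ and $G$.
\end{theorem}

\begin{proof}
The functor $- \otimes G(\two) : \Sp \to \cE$ preserves finite limits. On finite lattices, Proposition \ref{induction} therefore gives natural equivalences
$$G(E) \simeq G(\two)^{\pts(E)} \simeq \bS^{\pts(E)} \otimes G(\two).$$
Now take left Kan extensions to $\Lat$. The left side becomes $G$ by continuity. The right side becomes $\cM(-) \otimes G(\two)$, since $- \otimes G(\two)$ preserves colimits.
\end{proof}

\begin{remark}
Our $\cM$ is the functor to spectra that underlies the one in \cite[Section 5]{Leh25}. That functor preserves filtered colimits, and on finite lattices its construction unwinds to \eqref{power} with $A = \bS$. Lehner also characterizes it as a left adjoint with values in non-unital $E_\infty$-rings. This is a separate result, which we neither use nor reprove.
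\end{remark}

\section{Algebraic $K$-theory of locally coherent spaces}

\begin{theorem}[{\cite[Theorems 1.8 and 6.2]{Leh25}}] \label{main}
Let $X$ be a locally coherent space and $D = \Ko(X)$. Let $\cC$ be a dualizable stable $\infty$-category and $F$ a finitary localizing invariant with values in a presentable stable $\infty$-category $\cE$.
\begin{enumerate}
\item There is an equivalence
$$F^{cont}(\Sh(X,\cC)) \simeq \cM(D) \otimes F^{cont}(\cC),$$
natural in $D \in \Lat$, in $\cC$ and in $F$.
\item The group $M(D)$ is free, and every basis $B$ gives an equivalence $F^{cont}(\Sh(X,\cC)) \simeq \bigoplus_B F^{cont}(\cC)$.
\item If $\cE = \Sp$, then $\pi_n F^{cont}(\Sh(X,\cC)) \cong M(D) \otimes_\bZ \pi_n F^{cont}(\cC)$ for all $n \in \bZ$.
\end{enumerate}
\end{theorem}

\begin{proof}
Consider $G = F^{cont}(\Sh(-,\cC)) : \Lat \to \cE$. We have $G(\zero) = 0$ and $G(\two) \simeq F^{cont}(\cC)$. Continuity follows from (B) and Lemma \ref{continuity}. By (B) and Lemma \ref{exact}, each element $U$ of a lattice $L$ gives a fiber sequence
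$$G(L_{\leq U}) \xrightarrow{G(j)} G(L) \xrightarrow{G(c)} G(L_{\geq U}).$$
The map $G(r)$ is a retraction of $G(j)$, so $(G(r), G(c))$ is an equivalence. Thus $G$ is a scissors functor, which depends functorially on $\cC$ and $F$. Theorem \ref{recognition} and Lemma \ref{basis} give (1). Statements (2) and (3) follow from (1), Corollary \ref{free} and Lemma \ref{moore}.
\end{proof}

\begin{remark}
Naturality makes the isomorphism in (3) explicit. A compact open $U$ is the same as a homomorphism $\two \to D$, and the induced functor $\cC \to \Sh(X,\cC)$ is left adjoint to taking sections over $U$. The element $[U] \otimes a$ corresponds to the image of $a$ under this functor.
\end{remark}

\section{Application to the constructible topology}

Let $X$ be coherent, and let $\mathcal{B}$ be the Boolean algebra of subsets of $X$ generated by $\Ko(X)$. The topology generated by $\mathcal{B}$ defines a profinite space $X^{const}$ with $\Ko(X^{const}) = \mathcal{B}$, see \cite[Section 5.23]{Sta}. The following result is a step in the original proof of Theorem \ref{main}. Here it is a consequence.

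\begin{corollary}[{\cite[Theorem 6.1 and Corollary 6.4]{Leh25}}]
For $\cC$ and $F$ as in Theorem \ref{main}, pullback along $X^{const} \to X$ induces an equivalence
$$F^{cont}(\Sh(X,\cC)) \simeq F^{cont}(\Sh(X^{const},\cC)).$$
For spectrum-valued $F$, the $n$-th homotopy group of either side is the group of locally constant functions $X^{const} \to \pi_n F^{cont}(\cC)$.
\end{corollary}

\begin{proof}
Put $D = \Ko(X)$. By Lemma \ref{indicator} we have $M(D) \subset M(\mathcal{B}) \subset \bZ^X$. The subgroup $M(D)$ is a subring, since $1_U 1_V = 1_{U \cap V}$ and $X \in D$. So the subsets of $X$ whose indicator functions lie in $M(D)$ form a Boolean algebra, and $M(D) = M(\mathcal{B})$. By Lemma \ref{moore}, the map $\cM(D) \to \cM(\mathcal{B})$ is an equivalence. The first claim now follows from the naturality in Theorem \ref{main}.

For an abelian group $A$, both $M(\mathcal{B}) \otimes_\bZ A$ and the group of locally constant functions $X^{const} \to A$ are the colimit of the groups $A^\Pi$, where $\Pi$ runs over the finite partitions of $X$ into non-empty members of $\mathcal{B}$. This gives the second claim.
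\end{proof}

\begin{thebibliography}{KNP24}

\bibitem[Aok23]{Aok23}
K.~Aoki, \emph{The sheaves--spectrum adjunction}, 2023, arXiv:2302.04069.

\bibitem[Ber72]{Ber72}
G.~M.~Bergman, \emph{Boolean rings of projection maps}, J. London Math. Soc. (2) \textbf{4} (1972), 593--598.

\bibitem[BH25]{BH25}
Q.~Bai and P.~J.~Haine, \emph{Localizing invariants of constructible sheaves}, 2025, arXiv:2512.12810.

\bibitem[Efi24]{Efi24}
A.~I.~Efimov, \emph{K-theory and localizing invariants of large categories}, 2024, arXiv:2405.12169. Numbering as cited in \cite{Leh25}.

\bibitem[Hil73]{Hil73}
P.~Hill, \emph{The additive group of commutative rings generated by idempotents}, Proc. Amer. Math. Soc. \textbf{38} (1973), 499--502.

\bibitem[KNP24]{KNP24}
A.~Krause, T.~Nikolaus and P.~P\"utzst\"uck, \emph{Sheaves on manifolds}, lecture notes, 2024.

\bibitem[Leh25]{Leh25}
G.~Lehner, \emph{Algebraic $K$-theory of coherent spaces}, 2025, arXiv:2507.00221.

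\bibitem[Leh26]{Leh26}
G.~Lehner, \emph{Algebraic $K$-theory of stably compact spaces}, 2026, arXiv:2602.18245.

\bibitem[Lur09]{Lur09}
J.~Lurie, \emph{Higher Topos Theory}, Annals of Mathematics Studies 170, Princeton University Press, 2009.

\bibitem[N\"ob68]{Nob68}
G.~N\"obeling, \emph{Verallgemeinerung eines Satzes von Herrn E.~Specker}, Invent. Math. \textbf{6} (1968), 41--55.

\bibitem[Rot73]{Rot73}
G.-C.~Rota, \emph{The valuation ring of a distributive lattice}, Proceedings of the University of Houston Lattice Theory Conference, 1973, 574--628.

\bibitem[Sta]{Sta}
The Stacks Project Authors, \emph{The Stacks Project}, \url{https://stacks.math.columbia.edu}.

\end{thebibliography}

\end{document}
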